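# A short proof that the variation of the Quillen metric is a moment map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eum proved that the coefficients of the variation of the Quillen metric with respect to the Kähler potential are moment maps on the space of compatible complex structures. We give a short proof in which neither side of the moment map equation is computed. We add one complex parameter $w$ to a family of Kähler manifolds, change the Kähler potential by $2(\operatorname{Im}w)f$, and restrict the Bott–Chern formula to the real axis.

## 1. The theorem and earlier proofs

### Setting

We use the conventions of [E]. Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$ with a prequantization $(L,h,\nabla)$, so that $\nabla^2=-i\omega$. Let $\mathcal J_{int}$ be the space of integrable $\omega$-compatible complex structures.

An element of $\mathcal G=\operatorname{Aut}(L,h,\nabla)$ covers a symplectomorphism $\gamma$. It acts on $\mathcal J_{int}$ by $\gamma\cdot J=d\gamma\circ J\circ d\gamma^{-1}$, and on $\operatorname{Lie}\mathcal G=C^\infty(M,\mathbb R)$ by $f\mapsto f\circ\gamma^{-1}$. The Hamiltonian field $X_f$, the fundamental field $\widehat f$ on $\mathcal J_{int}$, and the pairing of functions are given by
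$$
\iota_{X_f}\omega=df,\qquad \widehat f_J=-\mathcal L_{X_f}J,\qquad \langle\mu,f\rangle=\int_M\mu f\,\frac{\omega^n}{n!}.
$$

Characteristic forms are polynomials in $\Theta=iF$, where $F$ is the curvature. For $0\le j\le n+1$, a matrix $A$ and a scalar $\tau$, put
$$
P_j(A,\tau)=\operatorname{Td}_j(A)\,\frac{\tau^{\,n+1-j}}{(n+1-j)!}.
$$
The universal family $M\times\mathcal J_{int}$ carries the pullback $\widetilde L$ of $(L,h,\nabla)$, and its vertical tangent bundle $V$ carries the Chern connection. Define 2-forms on $\mathcal J_{int}$ by the fibre integrals
$$
\Omega_j=\int_M\operatorname{Td}_j(V)\operatorname{ch}_{n+1-j}(\widetilde L)=\int_MP_j(\Theta^V,\omega).
$$

For fixed $J$ and a Kähler potential $\varphi$, write $\omega_\varphi=\omega+i\partial\bar\partial\varphi$. Let $\|\cdot\|_{k,\varphi}$ be the Quillen metric defined by $\omega_\varphi$ and $h^ke^{-k\varphi}$ on the line
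$$
\lambda(L^k)=\bigotimes_q\bigl(\det H^q(M,L^k)\bigr)^{(-1)^{q+1}}.
$$

**Theorem** (the main theorem of [E]).

**(i)** *There are real functions $\mu_j(\omega_\varphi,J)$ on $M$, given by universal polynomials in the curvature of $(\omega_\varphi,J)$ and its covariant derivatives, such that for all $k\in\mathbb N$ and $\psi\in C^\infty(M,\mathbb R)$,*
$$
(2\pi)^n\frac{d}{dt}\Big|_{t=0}\log\frac{\|\cdot\|^2_{k,\varphi+t\psi}}{\|\cdot\|^2_{k,0}}
=\sum_{j=0}^{n+1}k^{n+1-j}\int_M\psi\,\mu_j(\omega_\varphi,J)\,\frac{\omega_\varphi^n}{n!}.
\tag{1}
$$

**(ii)** *For each $j$, the map $J\mapsto\mu_j(J):=\mu_j(\omega,J)$ is a moment map for the action of $\mathcal G$ on $(\mathcal J_{int},\Omega_j)$. That is, it is equivariant, and*
$$
d\langle\mu_j,f\rangle=\iota_{\widehat f}\,\Omega_j\qquad\text{for all }f\in C^\infty(M,\mathbb R).
\tag{2}
$$

The normalizing constant $(2\pi)^n$ is suppressed in [E].

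Since $\mathcal J_{int}$ may be singular, [E, §2.3] defines the moment map property by testing it on finite-dimensional complex submanifolds. We prove (2) along every holomorphic map $b\mapsto J_b$ from a finite-dimensional complex manifold $B$ to $\mathcal J_{int}$. Holomorphic means that $J_b\oplus J_B$ is an integrable complex structure on $M\times B$. The function $f$ is arbitrary, and $\widehat f$ need not be tangent to the image of $B$.

### Earlier proofs

The case $j=1$ is the theorem of Fujiki [Fuj] and Donaldson [Do1] that scalar curvature is a moment map. Futaki [Fut] gave an extension involving higher Chern forms. I know of two routes to the full theorem.

* **Eum's proof** [E], which builds on Foth–Uribe [FU], constructs equivariant determinant line bundles over $\mathcal J_{int}$ and expands their moment maps as $k\to\infty$. It uses both the anomaly formula and the curvature theorem of Bismut–Gillet–Soulé. It also uses a spectral gap, Tuynman's lemma, and the full asymptotic expansions, in families, of the Bergman kernel and the analytic torsion.

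* **The Dervan–Hallam method** [DH] is the simpler route; see also [DMRSW, §§2.1–2.3]. It uses equivariant differential forms and equivariant Chern–Weil theory. Its main step is to calculate the equivariant curvature of the vertical tangent bundle of the universal almost Kähler family. Fibre integration then gives explicit moment maps, the $Z$-critical operators. The theorem follows by matching these with the operators produced by the anomaly formula, as in [E, §3.1]. This method also covers non-integrable structures, which are not part of Eum's theorem and are not treated here.

### What is new

The contribution of this note is the proof of (2). Both routes above calculate a moment map and then recognize it as the variation of the Quillen metric. Here that calculation and that comparison are absent, because (2) appears directly as one component of the ordinary Bott–Chern formula. We need no equivariant forms, no equivariant curvature, no almost Kähler geometry, no determinant bundle over a base, and no asymptotic expansion.

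The only substantial result quoted is the anomaly formula on a single complex manifold. It is used only for (i), where both earlier routes also need it. The two classical lemmas needed for (ii) are proved in §2.

Two older ideas lie behind the argument. Semmes [S] and Donaldson [Do2] related Hamiltonian flows to Kähler potentials depending on a complex parameter. The Kempf–Ness principle obtains a moment map by differentiating an energy functional; Dervan [De, §3] applies it to $Z$-critical metrics on the orbits of a finite-dimensional complex group. Our argument needs no complexified group and is not confined to an orbit.

## 2. Two classical lemmas

A *Kähler family* is a smooth fibre bundle $\mathcal X\to S$ with compact fibres of real dimension $2n$, together with smoothly varying complex structures on the fibres and a closed real 2-form $\eta$ on $\mathcal X$ that is Kähler on each fibre. The base may be any real manifold. The family is *holomorphic* if $\mathcal X\to S$ is a holomorphic submersion inducing these complex structures and $\eta$ has type $(1,1)$.

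Let $V$ be the bundle of vertical $(1,0)$-vectors, with Hermitian metric $g(Z,Z')=-i\eta(Z,\overline{Z'})$. For a vector field $v$ on $S$, let $\tilde v$ be the lift that is $\eta$-orthogonal to the fibres. Define a connection $D$ on $V$ to be the Chern connection along each fibre, and set
$$
D_{\tilde v}Z=[\tilde v,Z]^{1,0}.
$$
This makes sense because $[\tilde v,Z]$ is vertical and $C^\infty(S)$-linear in $v$. Put $\Theta_\eta=iD^2$ and
$$
W_j(\eta)=\int_{\mathcal X/S}P_j(\Theta_\eta,\eta).
$$
This is a closed 2-form on $S$. Its definition uses only $\eta$ and the complex structures of the fibres. Therefore:

> **Naturality.** $W_j$ commutes with pullback of families, in particular with restriction to real submanifolds of $S$. It is unchanged by a diffeomorphism of families over $S$ that identifies the 2-forms and is holomorphic on each fibre.

**Lemma 1** (cf. [BGS, II, §1]). *For a holomorphic family, $D$ is the Chern connection of $(V,g)$.*

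*Proof.* Only horizontal directions need checking. Let $v$ be real. The form $\iota_{\tilde v}\eta$ restricts to zero on each fibre, hence so does $\mathcal L_{\tilde v}\eta=d\iota_{\tilde v}\eta$. Thus
$$
\tilde v\bigl(\eta(Z,\overline{Z'})\bigr)=\eta([\tilde v,Z],\overline{Z'})+\eta(Z,\overline{[\tilde v,Z']}).
$$
Only the $(1,0)$-parts of the brackets contribute, so $D$ preserves $g$.

Now let $v$ have type $(0,1)$. Then so does $\tilde v$, because $\eta$ has type $(1,1)$. If $Z$ is holomorphic, $[\tilde v,Z]$ has type $(0,1)$, so $D_{\tilde v}Z=0$. Hence $D^{0,1}=\bar\partial$. ∎

The proof does not depend on the dimension of the base, so $D$ is the connection used to define $\Omega_j$. For any smooth map $c:S\to\mathcal J_{int}$, we therefore have
$$
c^*\Omega_j=W_j(\omega)\quad\text{for the family }M\times S\text{ with fibres }(M,c(y)),\ y\in S.
\tag{3}
$$

Formula (3) also gives a finite-dimensional definition of $\Omega_j$, valid at singular points. Indeed, its right side at $y$ depends only on $c(y)$ and $dc_y$. To see this, write $D=\Pi\nabla'$, where $\Pi$ is the projection $T_{\mathbb C}M\to V$ and $\nabla'$ is the fibrewise Levi-Civita connection plus $d_S$. The curvature $\Pi(\nabla')^2+\Pi\,\nabla'\Pi\wedge\nabla'\Pi$ involves at most first derivatives of $c$ along $S$.

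Next consider a holomorphic family and a real function $u$ on $\mathcal X$. Let $H_u=g^{-1}\dot g\in\operatorname{End}V$, where $\dot g$ is the variation of $g$ when $\eta$ varies by $i\partial\bar\partial u$. In fibre coordinates, $(H_u)^p_m=g^{p\bar q}u_{m\bar q}$. Define the $(n,n)$-form
$$
T_j(\eta;u)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}P_j(\Theta_\eta-\varepsilon H_u,\ \eta+\varepsilon u).
$$
It is linear in $u$. Its restriction to a fibre is the same expression formed on that fibre alone.

**Lemma 2** (Bott–Chern [BC]). *If $\eta_t=\eta+t\,i\partial\bar\partial u$ is Kähler on the fibres for $0\le t\le1$, then*
$$
W_j(\eta_1)-W_j(\eta_0)=i\partial\bar\partial\int_0^1\!\!\int_{\mathcal X/S}T_j(\eta_t;u)\,dt.
$$

*Proof.* By Lemma 1, the connection matrix in a holomorphic frame is $g_t^{-1}\partial g_t$. Its $t$-derivative is $D^{1,0}H_u$, with $D$ and $H_u$ taken at time $t$. Hence
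$$
\frac d{dt}(\Theta_{\eta_t},\eta_t)=\bigl(-i\bar\partial D^{1,0}(-H_u),\ -i\bar\partial\partial u\bigr).
$$
The polynomial $P_j$ is conjugation invariant. Also $D^{1,0}\Theta_{\eta_t}=\bar\partial\Theta_{\eta_t}=0$ by the Bianchi identity, and $\partial\eta_t=\bar\partial\eta_t=0$. The Leibniz rule therefore gives
$$
\frac d{dt}P_j(\Theta_{\eta_t},\eta_t)=-i\bar\partial\partial\,T_j(\eta_t;u)=i\partial\bar\partial\,T_j(\eta_t;u).
$$
Integrate over $t$ and over the fibres. Both integrations commute with $\partial\bar\partial$. ∎

## 3. Proof of the theorem

### Part (i)

The anomaly formula [BGS, III, Theorem 1.23], in differentiated form, is the following statement. Let $\xi$ be a holomorphic line bundle on a compact complex $n$-fold $M$. Let $g_t$ be a smooth path of Kähler metrics on $M$, and $h_t$ a smooth path of Hermitian metrics on $\xi$. Then the Quillen metrics on $\lambda(\xi)$ satisfy
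$$
(2\pi)^n\frac d{dt}\log\|\cdot\|_t^2
=\int_M\frac d{d\varepsilon}\Big|_{\varepsilon=0}
\operatorname{Td}\bigl(iF_{g_t}-\varepsilon g_t^{-1}\dot g_t\bigr)\,
\exp\bigl(iF_{h_t}-\varepsilon h_t^{-1}\dot h_t\bigr).
$$

Apply this to $\xi=L^k$, with Kähler forms $\omega_{\varphi+t\psi}$ and metrics $h^ke^{-k(\varphi+t\psi)}$. It shows that the left side of (1) equals
$$
\sum_{j=0}^{n+1}k^{n+1-j}\int_MT_j(\omega_\varphi;\psi).
$$
By its definition, $T_j(\omega_\varphi;\psi)=(\alpha_j\psi+\beta_j^{p\bar q}\psi_{p\bar q})\,\omega_\varphi^n/n!$, where $\alpha_j$ and $\beta_j$ are universal polynomials in the curvature. Put $\mu_j=\alpha_j+\nabla_{\bar q}\nabla_p\beta_j^{p\bar q}$, using the Levi-Civita connection. Integration by parts gives
$$
\int_MT_j(\omega_\varphi;\psi)=\int_M\psi\,\mu_j(\omega_\varphi,J)\,\frac{\omega_\varphi^n}{n!}.
\tag{4}
$$
This proves (1). Each $\mu_j$ is real because the left side of (1) is real for all $k$ and $\psi$. ∎

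### Part (ii)

The universal formula for $\mu_j$ gives $\mu_j(\gamma\cdot J)=\mu_j(J)\circ\gamma^{-1}$ for every symplectomorphism $\gamma$. This is equivariance. The form $\Omega_j$ is closed and invariant by (3) and naturality. It remains to prove (2).

Write $w=s+ir$ for the coordinate on $\mathbb C$. For any complex manifold $Y$ and any smooth function $u$ on an open subset of $Y\times\mathbb C$,
$$
i\partial\bar\partial(2ru)=2r\,i\partial\bar\partial u+dw\wedge\bar\partial u+d\bar w\wedge\partial u.
$$
Pulling back to the real hypersurface $r=0$, where $dw=d\bar w=ds$, gives
$$
i\partial\bar\partial(2ru)\big|_{r=0}=ds\wedge du.
\tag{5}
$$
We use (5) once on the base and once on the total space.

Fix $f\in C^\infty(M,\mathbb R)$ and a holomorphic map $B\to\mathcal J_{int}$, $b\mapsto J_b$. Consider the holomorphic family over $B\times\mathbb C$ whose fibre at $(b,w)$ is $(M,J_b)$, with the form
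$$
\eta=\omega+i\partial\bar\partial(2rf).
$$
We work over the open neighbourhood of $B\times\mathbb R$ where $\eta$ is positive on the fibres.

**On the base.** Apply Lemma 2 to the potential $2rf$. Since $r$ is constant on each fibre and $T_j$ is linear in its second argument,
$$
W_j(\eta)-W_j(\omega)=i\partial\bar\partial(2rm),\qquad
m(b,w)=\int_0^1\!\!\int_{(M,J_b)}T_j(\omega_{2trf};f)\,dt.
$$
By (4), the smooth function $m$ equals $\langle\mu_j(J_b),f\rangle$ when $r=0$. So (5) gives
$$
W_j(\eta)=W_j(\omega)+ds\wedge d\langle\mu_j(J_b),f\rangle
\qquad\text{on }B\times\mathbb R.
\tag{6}
$$

**On the total space.** By (5), $\eta$ restricts to $\omega+ds\wedge df$ on $M\times B\times\mathbb R$. Let $\gamma_s$ be the flow of $X_f$, and set
$$
\Phi(x,b,s)=(\gamma_s(x),b,s),\qquad c(b,s)=\gamma_s\cdot J_b.
$$
The flow preserves $\omega$ and $f$, and $\iota_{X_f}\omega=df$. Hence
$$
\Phi^*\omega=\omega+ds\wedge df=\eta\big|_{r=0}.
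$$
Moreover, $\Phi$ maps the fibre $(M,J_b)$ biholomorphically onto $(M,c(b,s))$. Naturality and (3) now give
$$
W_j(\eta)=c^*\Omega_j\qquad\text{on }B\times\mathbb R.
\tag{7}
$$

**Conclusion.** Combining (6) and (7),
$$
c^*\Omega_j=W_j(\omega)+ds\wedge d\langle\mu_j(J_b),f\rangle.
$$
The form $W_j(\omega)$ is pulled back from $B$, so its contraction with $\partial_s$ vanishes. Also $\partial_sc|_{s=0}=-\mathcal L_{X_f}J_b=\widehat f_{J_b}$. Evaluating at $s=0$ on $(\partial_s,v)$, for any $v\in T_bB$, gives
$$
\Omega_j\bigl(\widehat f,\partial_vJ_b\bigr)=\partial_v\langle\mu_j(J_b),f\rangle.
$$
This is (2). ∎

## 4. Remarks

**Explicit form of $\mu_j$.** Written out, (4) says
$$
\langle\mu_j,f\rangle=\int_Mf\,\operatorname{Td}_j(\Theta)\frac{\omega^{n-j}}{(n-j)!}
-\int_M(d\operatorname{Td}_j)_\Theta(H_f)\,\frac{\omega^{n+1-j}}{(n+1-j)!},
$$
where the first term is absent for $j=n+1$. In particular, $\mu_0=1$ and $\mu_1=\frac12\Lambda_\omega\operatorname{Ric}$.

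For $j\le n$, expand $\operatorname{Td}_j$ in Chern characters. The formula then becomes the definition of $\frac{n!}{(n-j)!}\widetilde Z_j$ in [E, §3.1], paired with $f$. The other expression $a_j-\Delta a_{j-1}+b_{j-1}$ used in [E] equals this function by the definition of $b_{j-1}$ there.

**Other polynomials.** The proof of (ii) uses neither the line bundle $L$ nor any special property of the Todd polynomial. With (4) as the definition of $\mu_j$, it applies unchanged to any Kähler class and any invariant polynomial of degree $j$.
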